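\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Kuksin measures for 2D Euler]{On the support of Kuksin measures for the 2D Euler equation}
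\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuksin measures are the inviscid limits of stationary measures for the randomly forced two-dimensional Navier--Stokes equation. It has been asked whether they are carried by steady Euler flows, and whether they are Gaussian. On the sphere, for any smooth noise with independent modes that exerts a torque, we prove that a Kuksin measure can be carried by steady flows only if the noise is axisymmetric or consists of rigid rotations. Under rapid rotation the mass of the steady flows tends to zero, and we identify the limiting law of the zonal flow. We also exclude the steady alternative in the disc for a class of non-degenerate noises, and we determine when a homogeneous Kuksin measure on the torus or the sphere can be Gaussian. The main tool is a family of Casimirs that track the zonal modes uniformly in the viscosity.
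\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
A statistical theory of two-dimensional ideal fluids needs invariant measures on which the flow moves. Gaussian measures do not supply them on the torus. Following Bedrossian and Latocca \cite{BL}, Liu \cite{Liu} proved that an invariant Gaussian measure with independent Fourier modes and positive Sobolev regularity is carried by steady flows. The main alternative is the fluctuation--dissipation construction of Kuksin \cite{K04}, which starts from
\begin{equation}\label{eq NS}
d\Omega+u\cdot\nabla\Omega\,dt=-\nu A^\gamma\Omega\,dt+\sqrt\nu\,dW,\qquad u=\nabla^\perp A^{-1}\Omega ,
\end{equation}
and lets $\nu\to0$ along stationary measures. Here $A=-\Delta$ and $W$ is a Wiener process that does not depend on $\nu$. The case $\gamma=1$ is the Navier--Stokes equation, and $\gamma>1$ gives the smoother measures of Latocca \cite{La}.

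The limit is obtained by compactness, and little is known about it. The following problem is recorded in \cite[Section 1.4]{Liu}.

\begin{question}
Are the limiting measures carried by steady solutions? Are they Gaussian?
\end{question}

The first part goes back to Glatt-Holtz, \v Sver\'ak and Vicol \cite{GSV}. They observed that the Euler dynamics might mix away every time-dependent perturbation before the noise can build it up. The problem reappears in \cite{BCG,FS}, and Latocca \cite{La} notes that no available work rules out the steady alternative.

We rule it out for the Navier--Stokes equation on the sphere and in the disc, with noises that may act on every mode. We also answer the second part for homogeneous measures on the torus and the sphere.

\subsection{Main results}
Let $M$ be the unit sphere $\Sp^2$, the torus $\T^2=(\R/2\pi\mathbb Z)^2$, or the unit disc $\D$, with total area normalized to one. On $\Sp^2$ and $\T^2$ the phase space $H$ consists of the $L^2$ functions of mean zero. In the disc $H=L^2(\D)$ and $A$ is the Dirichlet Laplacian, which corresponds to the Lions boundary condition. Let $\{e_j\}$ be any real orthonormal basis of $H$ with $Ae_j=\lambda_je_j$.

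\begin{definition}
A \emph{Kuksin measure} is a weak limit on $H$ of stationary measures $\mu_\nu$ of \eqref{eq NS} along a sequence $\nu\to0$. We write $\Sigma$ for the set of \emph{steady states}, that is, of $\Omega\in H$ with $\operatorname{div}(u\Omega)=0$ in distributions.
\end{definition}

On the closed surfaces we use the standard form of the noise.
\begin{itemize}
\item[$(\mathbf A_1)$] (\textbf{Smooth noise}) \emph{$W=\sum_jb_je_j\beta_j$, where the $\beta_j$ are independent standard Brownian motions and $\sum_j\lambda_j^sb_j^2<\infty$ for all $s$.}
\end{itemize}
The mode $e_j$ is \emph{active} if $b_j\ne0$. On the sphere each $e_j$ has a degree $\ell\geq1$, with eigenvalue $\ell(\ell+1)$, and the modes of degree one generate rigid rotations. A function is \emph{zonal} about an axis if it is invariant under the rotations about that axis.
\begin{itemize}
\item[$(\mathbf A_2)$] (\textbf{Torque}) \emph{Some mode of degree one is active.}
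\end{itemize}

\begin{maintheorem}\label{thm A}
Let $M=\Sp^2$ and $\gamma=1$, and assume $(\mathbf A_1)$ and $(\mathbf A_2)$. The following statements are equivalent:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.8em]
\item some Kuksin measure satisfies $\mu_0(\Sigma)=1$;
\item the active modes all have degree one, or are all zonal about a common axis.
\end{enumerate}
Suppose moreover that $e_1$ has degree one and that some active mode of degree at least two is not zonal about the axis of $e_1$. Then $\mu_0(\Sigma)\to0$ as $b_1\to\infty$ with the other coefficients fixed, uniformly over all Kuksin measures $\mu_0$.
\end{maintheorem}

In particular, when every mode is forced, every Kuksin measure on the sphere charges time-dependent Euler flows.

The torque can be replaced by a prescribed rotation. Let $e_1$ have degree one, let $b_1=0$, and consider, for the absolute vorticity $\Omega$,
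\begin{equation}\label{eq rot}
d\Omega+u\cdot\nabla\Omega\,dt=-\nu A(\Omega-\rho e_1)\,dt+\sqrt\nu\,dW .
\end{equation}
Let $Y_\ell$ be the normalized zonal harmonic of degree $\ell$ about the axis of $e_1$. Let $P_*$ be the orthogonal projection onto the \emph{waves}, by which we mean the complement of the zonal functions and of the modes of degree one. Put
\[
q_\ell=\sum_jb_j^2\la e_j,Y_\ell\ra^2,\qquad \cE_*=\sum_jb_j^2\lambda_j^{-1}\|P_*e_j\|^2 .
\]
Thus $\cE_*$ measures the energy that the noise injects into the waves.

\begin{maintheorem}\label{thm B}
Assume $(\mathbf A_1)$ with $b_1=0$. For each $\rho>0$ let $\mu_0^\rho$ be any Kuksin measure of \eqref{eq rot}. Then, as $\rho\to\infty$:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.8em]
\item the coefficients $\la\Omega,Y_\ell\ra$, $\ell\geq2$, converge jointly in law to independent centered Gaussian variables with variances $q_\ell/(2\ell(\ell+1))$;
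\item $\int\|P_*\Omega\|^2\,d\mu_0^\rho\to\cE_*/2$;
\item if $\cE_*>0$, then $\mu_0^\rho(\Sigma)\to0$.
\end{enumerate}
\end{maintheorem}

The variances in (i) and the value in (ii) are those of the linear Stokes equation. So the waves pass no net energy to zonal jets, although the viscosity is sent to zero before the rotation is sent to infinity.

For the disc, let $J_m$ be the Bessel functions and $k$ the first positive zero of $J_1$. In polar coordinates set
\[
\varphi_0=J_0(kr)-J_0(k),\qquad \varphi_1=J_1(kr)\cos\vartheta,\qquad\varphi_2=J_1(kr)\sin\vartheta .
\]

\begin{maintheorem}\label{thm C}
Let $M=\D$ and $1\le\gamma\le2$. There is $\eta_0>0$ with the following property. Let
\[
W=\sum_{i=0}^2\varphi_i\beta_i'+\eta\sum_jb_je_j\beta_j,\qquad 0<\eta\le\eta_0,\qquad\sum_jb_j^2\le1,\qquad b_j\neq0\ \text{ for all }j,
\]
with independent standard Brownian motions $\beta_i',\beta_j$. Then every Kuksin measure satisfies $\mu_0(\Sigma)<1$.
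\end{maintheorem}

We call a law \emph{homogeneous} if it is invariant under the translations of $\T^2$, respectively the rotations of $\Sp^2$. On the torus we use the trigonometric basis.

\begin{maintheorem}\label{thm D}
Let $M=\T^2$ or $\Sp^2$ and $\gamma\geq1$. Let $W$ satisfy $(\mathbf A_1)$ and have a homogeneous law. A homogeneous Gaussian Kuksin measure exists if and only if
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.8em]
\item on $\T^2$, the active wave vectors lie on a line through the origin or on a circle centered at the origin;
\item on $\Sp^2$, at most one degree $\ell\geq2$ is active.
\end{enumerate}
\end{maintheorem}

If the noise is homogeneous and $\mu_\nu$ is unique, then every Kuksin measure is homogeneous.

\begin{example}\label{ex RH}
Let a homogeneous noise on $\Sp^2$ act only on the degrees $1$ and $\ell\geq2$. For $\Omega=\Omega^{(1)}+\Omega^{(\ell)}$ with components of these degrees,
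\[
u\cdot\nabla\Omega=\Bigl(\frac12-\frac1{\ell(\ell+1)}\Bigr)\nabla^\perp\Omega^{(1)}\cdot\nabla\Omega^{(\ell)} .
\]
The Euler flow therefore rotates $\Omega^{(\ell)}$ about the axis of $\Omega^{(1)}$. These are the Rossby--Haurwitz waves. The flow preserves the Gaussian stationary law of the linear equation, which is thus stationary for \eqref{eq NS} for every $\nu$. By Theorem~\ref{thm D}, this explicit solution is lost as soon as a second degree $\ell'\geq2$ is forced.
\end{example}

\begin{remark}
Two things are not proved here. The first part of the Question remains open on the torus, because our arguments need a conserved angular momentum. Also, we do not exclude that the non-steady flows charged by $\mu_0$ are rigidly rotating patterns.
\end{remark}

\subsection{Ingredients of the proof}
The noise and the viscosity act on the time scale $1/\nu$, over which the Euler dynamics is not understood. If an observable is only approximately conserved by that dynamics, the error is multiplied by $1/\nu$. We therefore use exact invariants only.

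\begin{itemize}[leftmargin=2.8em]
\item[1)] On the sphere write $\Omega=ae_1+\omega$ with $\omega\perp e_1$. The angular momentum $a$ is conserved, and hence so is
\[
a\int\bigl[f(\Omega/a)-f(e_1)\bigr]=\la f'(e_1),\omega\ra+O\bigl(\|\omega\|^2/|a|\bigr).
\]
Every zonal harmonic has the form $f'(e_1)$. For large $|a|$, each zonal coefficient is thus close to an exact invariant. The viscous error is bounded by $\|\nabla\omega\|^2/|a|$, and this is the quantity that the enstrophy balance controls.

\item[2)] Subtracting these invariants from the energy gives an exact invariant close to the energy of the waves. The noise keeps it away from zero. On the other hand, a steady state with large $|a|$ has almost no wave energy.

\item[3)] In the disc, energy, enstrophy and angular momentum combine into a non-negative invariant that vanishes on a three-dimensional space of rotating waves. With probability bounded below the fluid comes almost to rest, and the noise then drives it close to such a wave.
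\end{itemize}

\subsection{Review of the literature}
For the construction of Kuksin measures and their invariance under the Euler flow see \cite{K04,KS,La}. Our statements concern the measures themselves and do not use this invariance. On the torus, with non-degenerate noise, energy and enstrophy have absolutely continuous laws and the measures are infinite-dimensional \cite{K08,KS}. They are carried by bounded vorticities \cite{GSV}. All of this is compatible with a support made of steady states. The limit is understood for passive scalars \cite{BCG}, for a finite-dimensional model \cite{MP}, and at the level of energy and enstrophy for Galerkin systems with added stirring \cite{SW}. Stationary measures for noise on a single shell are studied in \cite{LLS}.

Simulations and kinetic theory suggest concentration near steady dipoles and jets \cite{BS,BNT}. Fast rotation at fixed viscosity is treated in \cite{KM,Wi}. Theorem~\ref{thm B} takes the two limits in the opposite order.

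Several of our tools have earlier sources. Balance relations for Casimirs, and small-ball bounds derived from It\^o's formula, are due to Kuksin and Shirikyan \cite{K08,KS}. Shepherd \cite{Sh} used Casimirs to constrain inviscid flow on a rotating sphere. Stability through conserved quantities is studied in \cite{CG} for Rossby--Haurwitz waves and in \cite{Wa} for Bessel flows in the disc. The collinearity argument in Theorem~\ref{thm D} is that of \cite{Liu}.

Section~\ref{Sec 2} sets up the balance relations. Section~\ref{Sec 3} contains the estimates on the sphere, and Section~\ref{Sec 4} proves the four theorems.

\section{Probabilistic setup and balance relations}\label{Sec 2}

\subsection{The bilinear form}
We write $\|f\|_s=\|A^{s/2}f\|$. All eigenvalues are at least one, so these norms increase with $s$. Put
\[
\{f,g\}=\nabla^\perp f\cdot\nabla g,\qquad B(\Omega)=\{A^{-1}\Omega,\Omega\}.
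\]
Integration by parts and the embedding $H^1\subset L^4$ give
\begin{equation}\label{eq B}
|\la B(\Omega),h\ra|=|\la\Omega,\{A^{-1}\Omega,h\}\ra|\le C\|\Omega\|^2\|h\|_2 .
\end{equation}
The same bilinear estimate shows that $\Sigma$ is closed in $H$. It is also invariant under scalar multiplication.

A functional $F$ is an \emph{invariant} if $DF(\Omega)[B(\Omega)]=0$. Examples are the energy $E=\|\Omega\|_{-1}^2$ and the Casimirs $\int f(\Omega)$, including the enstrophy $\|\Omega\|^2$. Another is $\la\Omega,\kappa\ra$, when $\kappa$ has degree one on $\Sp^2$ or $\kappa=1-r^2$ on $\D$. Indeed, in these cases $\{\kappa,\cdot\}$ generates rotations, so it is skew and commutes with $A$. With $\psi=A^{-1}\Omega$ we get $\la B(\Omega),\kappa\ra=\la\{\kappa,\psi\},A\psi\ra=0$.

\subsection{Stationary measures}
We use the standard theory of \eqref{eq NS} and \eqref{eq rot}; see \cite{KS,La} and, for the sphere, \cite{BGL}. Solutions are global and pathwise unique in $C_tH\cap L^2_{t,\rm loc}H^\gamma$, and stationary measures exist. On a closed surface, under $(\mathbf A_1)$, stationary solutions are smooth in space.

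Write $W=\sum_j\sigma_j\beta_j$ and define
\[
\cL F=-DF(\Omega)[A^\gamma\Omega]+\frac12\sum_jD^2F(\Omega)[\sigma_j,\sigma_j].
\]
For \eqref{eq rot}, replace $A^\gamma\Omega$ by $A(\Omega-\rho e_1)$. The operator $\cL$ does not depend on $\nu$, and It\^o's formula reads
\begin{equation}\label{eq Ito}
dF=\bigl(-DF[B(\Omega)]+\nu\cL F\bigr)dt+\sqrt\nu\sum_jDF[\sigma_j]\,d\beta_j .
\end{equation}

\begin{lemma}\label{lemma bal}
Let $\mu_\nu$ be a stationary measure.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.8em]
\item For each $m\geq0$, $\int(1+\|\Omega\|^2)^m\|\Omega\|_\gamma^2\,d\mu_\nu$ is bounded uniformly in $\nu$.
\item Let $M$ be closed, assume $(\mathbf A_1)$, and let $F$ be $C^2$ on $H^2$. Suppose that $|F|$, $|\cL F|$, $|DF[B]|$ and $\sum_j|DF[\sigma_j]|^2$ are bounded by $C(1+\|\Omega\|)^m(1+\|\Omega\|_\gamma^2)$ for some $m$. Then
\[
\int DF[B]\,d\mu_\nu=\nu\int\cL F\,d\mu_\nu .
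\]
In particular, $\int\cL F\,d\mu_\nu=0$ if $F$ is an invariant.
\end{enumerate}
\end{lemma}

\begin{proof}
For $F=(1+\|\Omega\|^2)^{m+1}$ we have $\cL F\le-(1+\|\Omega\|^2)^m\|\Omega\|_\gamma^2+C_m$. Part (a) follows from \eqref{eq Ito} by the usual localization and time averaging. Under the assumptions of (b), all terms in \eqref{eq Ito} are integrable by (a), and the stochastic integral is a martingale. It remains to take expectations for a stationary solution.
\end{proof}

By (a), the family $\{\mu_\nu\}$ is tight on $H$, so Kuksin measures exist. Moreover, continuous functions of polynomial growth on $H$ pass to the limit.

\section{Persistence of waves on the sphere}\label{Sec 3}

In this section $M=\Sp^2$, $\gamma=1$, $e_1$ has degree one and $b=b_1$. We treat \eqref{eq rot} with $b\rho=0$. This covers \eqref{eq NS} as well, by taking $\rho=0$. Constants may depend on $(b_j)_{j\geq2}$, but never on $\nu$, $b$ or $\rho$.

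Write $\Omega=ae_1+\omega$ with $\omega\perp e_1$, and set $W'=\sum_{j\geq2}b_je_j\beta_j$ and $\cZ'=\sum_{j\geq2}b_j^2$. Since $a$ is an invariant,
\[
da=-2\nu(a-\rho)\,dt+\sqrt\nu\,b\,d\beta_1 .
\]
Under any stationary measure, $a$ therefore has the law $\pi=\mathcal N(\rho,b^2/4)$. The generator splits as $\cL=\cL_a+\cL'$, where
\[
\cL_a=\frac{b^2}2\partial_a^2-2(a-\rho)\partial_a
\]
and $\cL'$ acts on $\omega$ only.

A \emph{weight of level} $\Lambda\geq1$ is a function $0\le\chi\in C_c^\infty(\R)$ supported in $\{|a|\geq\Lambda\}$. Its size is measured by
\[
K(\chi)=\int\Bigl[\Bigl(1+\frac{b^2}{a^2}\Bigr)\chi+\frac{b^2|\chi'|}{|a|}+|\cL_a\chi|\Bigr]d\pi .
\]
Let $\omega_\ell=\la\omega,Y_\ell\ra$. Let $U(\omega)$ be the energy of the part of $\omega$ of degree at least two. It is an invariant, because the energy and the three components of degree one are.

The first proposition says that the zonal coefficients obey the same balance relation as invariants, up to an error that is uniform in $\nu$.

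\begin{proposition}\label{prop bal}
Let $g\in C^3(\R^n)$ have polynomially bounded derivatives up to order three, and put $\Psi_0=g(U,\omega_2,\dots,\omega_n)$. For every weight $\chi$ of level $\Lambda$ and every stationary measure $\mu_\nu$,
\[
\Bigl|\int\bigl(\chi\,\cL'\Psi_0+\Psi_0\,\cL_a\chi\bigr)\,d\mu_\nu\Bigr|\le\frac{C_g}{\Lambda}K(\chi).
\]
\end{proposition}

Its consequence for steady states is the following.

\begin{proposition}\label{prop steady}
Assume $\cE_*>0$. For each $\delta>0$ there is $\Lambda_\delta$, depending only on $\delta$ and $(b_j)_{j\geq2}$, such that
\[
\int_\Sigma\chi(a)\,d\mu_0\le\delta K(\chi)
\]
for every Kuksin measure $\mu_0$ and every weight $\chi$ of level $\Lambda_\delta$.
\end{proposition}

\subsection{Moments conditioned on the angular momentum}
For fixed $b$, large values of $|a|$ are very unlikely. We must know that $\omega$ is of size one even on this rare event.

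\begin{lemma}\label{lemma mom}
For every integer $m\geq0$, every bounded Borel function $h\geq0$ and every weight $\chi$,
\begin{align}
\int h(a)\|\omega\|^{2m}\,d\mu_\nu&\le C_m\int h\,d\pi,\label{eq mom1}\\
\int\chi(a)(1+\|\omega\|^2)^m\|\omega\|_1^2\,d\mu_\nu&\le C_mK(\chi).\label{eq mom2}
\end{align}
\end{lemma}

\begin{proof}
Consider a stationary solution. Since $\|\omega\|^2=\|\Omega\|^2-a^2$ is an invariant,
\[
d\|\omega\|^2=\nu\bigl(\cZ'-2\|\omega\|_1^2\bigr)dt+2\sqrt\nu\,\la\omega,dW'\ra .
\]
Let $\mathcal G$ be generated by $\Omega(0)$ and the whole path of $\beta_1$. Then $a(\cdot)$ is $\mathcal G$-measurable and $W'$ is independent of $\mathcal G$. It\^o's formula and Gr\"onwall's inequality, applied conditionally on $\mathcal G$, give
\[
\E\bigl[\|\omega(t)\|^{2m}\,\big|\,\mathcal G\bigr]\le e^{-\nu t}\|\omega(0)\|^{2m}+C_m .
\]
Multiply by $h(a(t))$, take expectations and let $t\to\infty$. This proves \eqref{eq mom1}.

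Next let $\Phi=(1+\|\omega\|^2)^{m+1}$, so that
\[
\cL'\Phi\le-2(1+\|\omega\|^2)^m\|\omega\|_1^2+C_m(1+\|\omega\|^2)^m .
\]
Lemma~\ref{lemma bal} for the invariant $\chi\Phi$ gives $\int(\chi\cL'\Phi+\Phi\cL_a\chi)\,d\mu_\nu=0$. Now \eqref{eq mom2} follows from \eqref{eq mom1} with $h=\chi$ and $h=|\cL_a\chi|$.
\end{proof}

\subsection{Casimirs that track the zonal modes}
Fix $\ell\geq2$. As $Y_\ell$ is a polynomial in $e_1$, there is $f\in C_c^\infty(\R)$ with $f'(e_1)=Y_\ell$ on $\Sp^2$. For $a\neq0$ define
\[
G_\ell(a,\omega)=a\int_{\Sp^2}\bigl[f(e_1+\omega/a)-f(e_1)\bigr].
\]
This is an invariant, since $a$ is one and $e_1+\omega/a=\Omega/a$.

\begin{lemma}\label{lemma G}
For $|a|\geq1$,
\begin{align*}
|G_\ell-\omega_\ell|+|a\,\partial_aG_\ell|+|a^2\partial_a^2G_\ell|&\le C_\ell\|\omega\|^2/|a|,\\
\bigl|D_\omega G_\ell[h]-\la Y_\ell,h\ra\bigr|&\le C_\ell\|\omega\|\|h\|/|a|,\\
|\cL'G_\ell-\cL'\omega_\ell|&\le C_\ell(1+\|\omega\|_1^2)/|a| .
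\end{align*}
\end{lemma}

\begin{proof}
Put $v=\omega/a$. Differentiating, we find
\begin{gather*}
\partial_aG_\ell=\int\bigl[f(e_1+v)-f(e_1)-vf'(e_1+v)\bigr],\qquad\partial_a^2G_\ell=\frac1a\int v^2f''(e_1+v),\\
D_\omega G_\ell[h]=\la f'(e_1+v),h\ra,\qquad D_\omega^2G_\ell[h,h]=\frac1a\int f''(e_1+v)h^2 .
\end{gather*}
The first two estimates follow from Taylor's formula and the boundedness of $f''$. The second-order part of $\cL'G_\ell$ is at most $C_\ell\cZ'/|a|$ in absolute value. For the viscous part, note that
\[
\nabla\bigl(f'(e_1+v)-Y_\ell\bigr)=\bigl(f''(e_1+v)-f''(e_1)\bigr)\nabla e_1+f''(e_1+v)\nabla v .
\]
The $L^2$ norm of this is at most $C_\ell\|v\|_1$. Hence
\[
\bigl|\la f'(e_1+v)-Y_\ell,A\omega\ra\bigr|\le C_\ell\|\omega\|_1^2/|a|,
\]
which gives the third estimate.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop bal}]
Let $X=(U,G_2,\dots,G_n)$, $X^0=(U,\omega_2,\dots,\omega_n)$ and $\Psi=g(X)$. The chain rule gives
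\[
\cL'\Psi=\sum_i\partial_ig(X)\,\cL'X_i+\frac12\sum_{i,i'}\partial_i\partial_{i'}g(X)\sum_{j\geq2}b_j^2\,D_\omega X_i[e_j]\,D_\omega X_{i'}[e_j].
\]
The same formula holds for $\Psi_0$ with $X^0$ in place of $X$. The quantities $|X^0|$, $|\cL'X^0|$ and $\|D_\omega X^0\|$ are bounded by $C_n(1+\|\omega\|)^2$. By Lemma~\ref{lemma G} there is therefore $m$ such that, with $P=(1+\|\omega\|^2)^m$ and $|a|\geq1$,
\begin{equation}\label{eq err}
\begin{aligned}
|\Psi-\Psi_0|+|a\,\partial_a\Psi|+|a^2\partial_a^2\Psi|&\le C_gP/|a|,\\
|\cL'\Psi-\cL'\Psi_0|&\le C_gP(1+\|\omega\|_1^2)/|a| .
\end{aligned}
\end{equation}

The product $\chi\Psi$ is an invariant that satisfies the assumptions of Lemma~\ref{lemma bal}(b). Thus
\[
\int\bigl(\chi\cL'\Psi+\Psi\cL_a\chi+b^2\chi'\partial_a\Psi+\chi\cL_a\Psi\bigr)\,d\mu_\nu=0 .
\]
Since $b\rho=0$, we have $|a-\rho|\le|a|$ almost surely. By \eqref{eq err}, the integrand differs from $\chi\cL'\Psi_0+\Psi_0\cL_a\chi$ by at most
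\[
\frac{C_gP}{\Lambda}\Bigl[\chi\|\omega\|_1^2+\Bigl(1+\frac{b^2}{a^2}\Bigr)\chi+\frac{b^2|\chi'|}{|a|}+|\cL_a\chi|\Bigr].
\]
Lemma~\ref{lemma mom} bounds the integral of this by $C_gK(\chi)/\Lambda$.
\end{proof}

\subsection{Wave energy and steady states}
For $n\geq2$ let $R_n$ be the sum of $P_*$ and the projection onto $\operatorname{span}\{Y_\ell:\ell>n\}$. It commutes with $A$. Set
\[
V_n=\|R_n\omega\|_{-1}^2=U-\sum_{\ell=2}^n\frac{\omega_\ell^2}{\ell(\ell+1)},\qquad\cE_n=\sum_jb_j^2\|R_ne_j\|_{-1}^2\geq\cE_* .
\]
A direct computation and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq V}
\cL'V_n=\cE_n-2\|R_n\omega\|^2,\qquad\sum_{j\geq2}b_j^2\,\bigl|DV_n[e_j]\bigr|^2\le4\cE_nV_n .
\end{equation}

\begin{lemma}\label{lemma steady}
If $\Omega=ae_1+\omega\in\Sigma$ and $a\ne0$, then
\[
V_n\le\frac{C\|\omega\|^3}{|a|}+\frac{\|\omega\|^2}{n^2}.
\]
\end{lemma}

\begin{proof}
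We have $\{e_1,\cdot\}=\pm\sqrt3\,\partial_\phi$, where $\phi$ is the longitude. Since $A^{-1}e_1=e_1/2$,
\[
0=B(\Omega)=\pm\sqrt3\,a\,\partial_\phi\bigl(\tfrac12-A^{-1}\bigr)\omega+B(\omega).
\]
On the waves, $\frac12-A^{-1}\geq\frac13$ and the azimuthal wave number is non-zero. Hence \eqref{eq B} yields $\|P_*\omega\|_{-2}\le C\|\omega\|^2/|a|$. By interpolation,
\[
\|P_*\omega\|_{-1}^2\le\|P_*\omega\|_{-2}\|\omega\|\le C\|\omega\|^3/|a| .
\]
The zonal modes of degree above $n$ contribute at most $\|\omega\|^2/n^2$ to $V_n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop steady}]
Fix $0<\eps\le1$ and put $n=\lceil2\eps^{-2}\rceil$. Choose $\Theta\in C^3(\R)$ with bounded derivatives of orders one to three, such that $\Theta(v)=(\eps^2+v)^{1/2}$ for $v\geq0$. Let $\Psi_0=\Theta(V_n)$. By \eqref{eq V} and the inequality $\|R_n\omega\|^2\le V_n^{1/2}\|\omega\|_1$,
\[
\cL'\Psi_0\geq\frac{\cE_n\,\eps^2}{2(\eps^2+V_n)^{3/2}}-\frac{\|R_n\omega\|^2}{(\eps^2+V_n)^{1/2}}\geq\frac{\cE_*}{6\eps}\mathbf 1_{\{V_n<\eps^2\}}-\|\omega\|_1 .
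\]
Also $0\le\Psi_0\le1+\|\omega\|$. For a weight $\chi$ of level $\Lambda$, Proposition~\ref{prop bal} and Lemma~\ref{lemma mom} now give
\[
\int\chi\,\mathbf 1_{\{V_n<\eps^2\}}\,d\mu_\nu\le\Bigl(C\eps+\frac{C_\eps}{\Lambda}\Bigr)K(\chi),\qquad
\int\chi\,\mathbf 1_{\{\|\omega\|>1/\eps\}}\,d\mu_\nu\le C\eps^2K(\chi),
\]
where $C$ does not depend on $\eps$. Both integrands are lower semicontinuous on $H$, so both bounds hold for $\mu_0$.

Take $\Lambda$ large in terms of $\eps$. By Lemma~\ref{lemma steady}, a steady state with $|a|\geq\Lambda$ and $\|\omega\|\le1/\eps$ has $V_n<\eps^2$. Therefore $\int_\Sigma\chi\,d\mu_0\le C\eps K(\chi)$. Choosing $\eps$ in terms of $\delta$ completes the proof.
\end{proof}

\section{Structure of Kuksin measures}\label{Sec 4}

\subsection{Proof of Theorem \ref{thm A}}
\begin{proof}
(ii)$\Rightarrow$(i). The closed span of the active modes consists of steady states. On it \eqref{eq NS} is linear, and it has a Gaussian stationary law that does not depend on $\nu$. This law is a Kuksin measure carried by $\Sigma$.

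(i)$\Rightarrow$(ii). Suppose that (ii) fails. Then some active mode $e$ has degree at least two. Take an active mode of degree one. If $e$ is zonal about its axis, then some other active mode is not. If that other mode has degree at least two, use it in place of $e$. If it has degree one, then $e$ is not zonal about its axis, because a non-constant function cannot be zonal about two different axes. After relabeling, we may thus assume that $e_1$ has degree one, $b=b_1\neq0$ and $\cE_*>0$.

Let $p$ be the density of $\pi=\mathcal N(0,b^2/4)$. Fix a smooth probability density $w_0$ supported in $[1,2]$, and set
\[
w(a)=\Lambda^{-1}w_0(a/\Lambda),\qquad\chi=w/p .
\]
This is a weight of level $\Lambda$ with $\int\chi\,d\pi=1$. Since $p'=-4ap/b^2$,
\[
p\,\cL_a\chi=\frac{b^2}2w''+2(aw)',\qquad b^2p\,\chi'=b^2w'+4aw .
\]
Hence $K(\chi)\le C(1+b^2/\Lambda^2)$. For $\Lambda$ large, Proposition~\ref{prop steady} gives
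\[
\int_\Sigma\chi\,d\mu_0<1=\int\chi\,d\mu_0
\]
for every Kuksin measure. So $\mu_0(\Sigma)<1$, and (i) fails.

For the last assertion, fix $\delta>0$. The variable $a/b$ has law $\mathcal N(0,1/4)$. Choose $\chi_0\in C_c^\infty(\R\setminus\{0\})$ with $0\le\chi_0\le1$ and $\int\chi_0(a/b)\,d\pi\geq1-\delta$. For $\chi(a)=\chi_0(a/b)$, the number $K(\chi)$ does not depend on $b$, while the level is proportional to $b$. By Proposition~\ref{prop steady}, $\mu_0(\Sigma)\le2\delta$ for all large $b$.
\end{proof}

\subsection{Proof of Theorem \ref{thm B}}
\begin{proof}
Here $a=\rho$ almost surely. Take a weight of level $\rho/2$ that equals one near $\rho$. Then $K(\chi)=1$, and (iii) follows from Proposition~\ref{prop steady}. Proposition~\ref{prop bal} becomes
\begin{equation}\label{eq rho}
\Bigl|\int\cL'\Psi_0\,d\mu_\nu\Bigr|\le C_g/\rho .
\end{equation}
The function $\cL'\Psi_0$ is continuous on $H$ and has polynomial growth, so \eqref{eq rho} also holds for $\mu_0^\rho$. By Lemma~\ref{lemma mom}, all moments of $\|\omega\|$ and the second moment of $\|\omega\|_1$ are bounded under $\mu_0^\rho$, uniformly in $\rho$.

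Apply \eqref{eq rho} to $\Psi_0=V_n$. By \eqref{eq V},
\[
\int\|R_n\omega\|^2\,d\mu_0^\rho=\cE_n/2+O_n(1/\rho).
\]
Moreover $0\le\|R_n\omega\|^2-\|P_*\omega\|^2\le n^{-2}\|\omega\|_1^2$ and $\cE_n\to\cE_*$. Letting $\rho\to\infty$ and then $n\to\infty$ gives (ii).

Finally apply \eqref{eq rho} to the real and imaginary parts of $\exp(i\sum_{\ell=2}^n\xi_\ell\omega_\ell)$. The characteristic function $\Phi$ of any limit law of $(\omega_2,\dots,\omega_n)$ then satisfies
\[
\sum_\ell\ell(\ell+1)\,\xi_\ell\,\partial_{\xi_\ell}\Phi=-\frac12\sum_\ell q_\ell\,\xi_\ell^2\,\Phi,\qquad\Phi(0)=1 .
\]
Integrating along the curves $t\mapsto(e^{-\ell(\ell+1)t}\xi_\ell)_\ell$ yields
\[
\Phi(\xi)=\exp\Bigl(-\sum_\ell\frac{q_\ell\,\xi_\ell^2}{4\ell(\ell+1)}\Bigr),
\]
which proves (i).
\end{proof}

\subsection{Proof of Theorem \ref{thm C}}
\begin{proof}
\emph{Step 1: Three invariants.} The first Dirichlet eigenvalue of the disc is simple. The second is $\lambda=k^2$, with eigenspace spanned by $\varphi_1$ and $\varphi_2$. So $T=1-\lambda A^{-1}$ has exactly one negative eigenvalue, and $\ker T=\operatorname{span}\{\varphi_1,\varphi_2\}$.

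Let $\kappa=1-r^2$. From $A\kappa=4$ and $A\varphi_0=\lambda\varphi_0+\lambda J_0(k)$ we obtain
\[
T\varphi_0=-c_0\kappa,\qquad c_0=-\lambda J_0(k)/4>0 .
\]
As $J_0$ decreases on $[0,k]$, we have $\varphi_0\geq0$ and $\la\varphi_0,\kappa\ra>0$. Define the invariants
\[
s=\frac{\la\Omega,\kappa\ra}{\la\varphi_0,\kappa\ra},\qquad F=\la T\Omega,\Omega\ra+c_0\la\varphi_0,\kappa\ra s^2,\qquad Y=\|\Omega\|_{-1}^2-\|\varphi_0\|_{-1}^2s^2 .
\]

Write $\Omega=s\varphi_0+w$. Then $w\perp\kappa$, so $\la T\varphi_0,w\ra=0$ and $F=\la Tw,w\ra$. Since $\la T\varphi_0,\varphi_0\ra<0$ and $T$ has only one negative eigenvalue, $F\geq0$. If $F=0$, then $Tw$ is orthogonal to $\kappa^\perp$ and to $\varphi_0$, so $w\in\ker T$. Because $T$ is a compact perturbation of the identity, it follows that
\begin{equation}\label{eq coer}
F(\Omega)\geq c\operatorname{dist}(\Omega,\cK)^2,\qquad\cK=\operatorname{span}\{\varphi_0,\varphi_1,\varphi_2\},
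\end{equation}
and $F$ vanishes on $\cK$.

For $\Omega=s\varphi_0+w\in\cK$ we have $Y=\|w\|_{-1}^2$ and $\lambda A^{-1}\Omega=\Omega+c_0s\kappa$. Hence
\[
B(\Omega)=\lambda^{-1}c_0s\{\kappa,\Omega\}=\pm2\lambda^{-1}c_0s\,\partial_\vartheta w,
\]
which is non-zero when $s\neq0$ and $Y>0$. Now use \eqref{eq coer}, the finite dimension of $\cK$ and the closedness of $\Sigma$. They show that for each $\delta>0$ there is $\eps>0$ such that the closed set
\[
\Gamma=\{|s|\geq\delta,\ Y\geq\delta,\ \|\Omega\|\le1/\delta,\ F\le\eps\}
\]
does not meet $\Sigma$. The same is then true of every positive multiple of $\Gamma$.

\smallskip
\emph{Step 2: From near rest to $\Gamma$.} Let $\eta,\tau\le1$ and $\|\Omega(0)\|\le\tau$. Constants in this step depend only on $\gamma$. It\^o's formula for $\|\Omega\|^2$ and $\|\Omega\|^4$ gives
\[
\sup_{t\le\tau/\nu}\E\|\Omega(t)\|^4\le C\tau^2,\qquad\nu\,\E\int_0^{\tau/\nu}\|\Omega\|_\gamma^2\,dt\le C\tau .
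\]
Since $\gamma\le2$ and $\kappa$ lies in the domain of $A$,
\[
|\la A^\gamma\Omega,\kappa\ra|\le C\|\Omega\|_\gamma,\qquad\|\Omega\|_{\gamma-1}^2\le\|\Omega\|\|\Omega\|_\gamma .
\]
Recall that $F(\varphi_i)=0$ for all $i$ and $Y(\varphi_0)=0$. With $c_1=Y(\varphi_1)+Y(\varphi_2)>0$ we obtain
\[
\cL F\le C\eta^2+C\|\Omega\|\|\Omega\|_\gamma,\qquad\cL Y\geq c_1-C\eta^2-C\|\Omega\|\|\Omega\|_\gamma .
\]
By \eqref{eq Ito}, at time $\tau/\nu$,
\[
\E F\le C\tau(\eta^2+\sqrt\tau),\qquad\E Y\geq c_1\tau-C\tau(\eta^2+\sqrt\tau),\qquad\E Y^2\le C\tau^2 .
\]
For small $\eta$ and $\tau$, the Paley--Zygmund inequality gives $\Pb(Y\geq c_1\tau/4)\geq c_2>0$. At the same time, $s$ is the sum of a centered Gaussian variable of variance at least $\tau$ and a remainder of $L^1$ norm at most $C\tau$. Thus $\Pb(|s|<\delta\sqrt\tau)\le2\delta+C\sqrt\tau/\delta$. For $\delta\le c_1/4$ we conclude that
\[
\Pb\bigl(\Omega(\tau/\nu)\in\sqrt\tau\,\Gamma\bigr)\geq c_2-2\delta-\frac{C\sqrt\tau}{\delta}-C\delta^2-\frac{C(\eta^2+\sqrt\tau)}{\eps}.
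\]
Choose $\delta$ small, then $\eps$ as in Step 1, and then $\eta_0$ and $\tau$ small. The right-hand side is now at least $c_2/2$ for all $\eta\le\eta_0$. By stationarity,
\begin{equation}\label{eq Gamma}
\mu_\nu(\sqrt\tau\,\Gamma)\geq\frac{c_2}2\,\mu_\nu(\|\Omega\|\le\tau).
\end{equation}

\smallskip
\emph{Step 3: The fluid comes near rest.} Order the eigenvalues increasingly. Let $\Pi_N$ project onto $e_1,\dots,e_N$, and put $L=\lambda_{N+1}$. Let $\widetilde\Omega$ solve \eqref{eq NS} with the additional drift $-\nu L\Pi_N\widetilde\Omega$ and with initial law $\mu_\nu$. Then
\[
\E\|\widetilde\Omega(t)\|^2\le Ce^{-2\nu Lt}+C/L .
\]
Fix $N$ so large that $\Pb(\|\widetilde\Omega(1/\nu)\|\le\tau)\geq1/2$ for all $\nu$.

The additional drift is a shift of $\beta_1,\dots,\beta_N$. By Girsanov's theorem, the relative entropy of the law of $\widetilde\Omega(1/\nu)$ with respect to $\mu_\nu$ is at most
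\[
\frac{\nu L^2}{2\eta^2\min_{j\le N}b_j^2}\,\E\int_0^{1/\nu}\|\widetilde\Omega\|^2\,dt\le S,
\]
where $S$ does not depend on $\nu$. The entropy inequality gives
\[
\tfrac12\log\bigl(1/\mu_\nu(\|\Omega\|\le\tau)\bigr)\le S+\log2 .
\]
So the right-hand side of \eqref{eq Gamma} is bounded below uniformly in $\nu$. As $\sqrt\tau\,\Gamma$ is closed, $\mu_0(\sqrt\tau\,\Gamma)>0$. This set does not meet $\Sigma$, and the theorem follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm D}}
\begin{proof}
In case (i) the nonlinearity vanishes on the closed span of the active modes, so the Gaussian stationary law of the linear equation is a Kuksin measure. In case (ii) the same law is stationary by Example~\ref{ex RH}.

Conversely, let $\mu_0$ be a homogeneous Gaussian Kuksin measure. By homogeneity it is centered, and the coefficients $\Omega_j=\la\Omega,e_j\ra$ are independent. Their variances $v_j$ depend only on the wave vector up to sign, respectively on the degree. By Lemma~\ref{lemma bal}(a), $\sum_j\lambda_j^\gamma v_j<\infty$.

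\smallskip
\emph{Step 1: Active modes have positive variance.} For $\xi>0$, apply Lemma~\ref{lemma bal} to the invariant $e^{-\xi E}$. This gives
\[
\int e^{-\xi E}\sum_j\Bigl(\frac{b_j^2}{\lambda_j}-2\lambda_j^{\gamma-1}\Omega_j^2-\frac{2\xi b_j^2}{\lambda_j^2}\Omega_j^2\Bigr)d\mu_\nu=0 .
\]
The bound on $\int\|\Omega\|_\gamma^2\,d\mu_\nu$ makes the tail of the series uniformly small, so the identity holds for $\mu_0$. Under the normalized measure proportional to $e^{-\xi E}\mu_0$, the variance of $\Omega_j$ is $v_j/(1+2\xi v_j/\lambda_j)$. Hence
\[
\sum_j\frac{b_j^2}{\lambda_j}=\sum_j\Bigl(2\lambda_j^{\gamma-1}+\frac{2\xi b_j^2}{\lambda_j^2}\Bigr)\frac{v_j}{1+2\xi v_j/\lambda_j}.
\]
As $\xi\to\infty$, the right-hand side tends to $\sum_{v_j>0}b_j^2/\lambda_j$ by dominated convergence. So $b_j\neq0$ implies $v_j>0$.

\smallskip
\emph{Step 2: The relation on triples.} By Lemma~\ref{lemma bal}(b), $\int DF[B]\,d\mu_0=0$ for every polynomial $F$ in finitely many modes. In particular $\int\la B(\Omega),h\ra\,d\mu_0=0$ for each mode $h$.

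Let $h_1,h_2,h_3$ be joint eigenfunctions of $A$ and of the covariance, possibly complex. Denote the eigenvalues by $1/x_i$ and $y_i$ respectively. Take $F=\prod_i\int\Omega h_i$. Wick's formula gives
\[
\Bigl(\int\{h_1,h_2\}h_3\Bigr)\bigl[y_1y_2(x_1-x_2)+y_2y_3(x_2-x_3)+y_3y_1(x_3-x_1)\bigr]=0 .
\]
Suppose that the integral is non-zero, $x_1\ne x_2$ and $y_1,y_2>0$. Then $y_3>0$, and the three points $(x_i,1/y_i)$ are collinear. These are the closure property and the affine relation of \cite{Liu}.

\smallskip
\emph{Step 3: Conclusion.} Suppose that the condition of the theorem fails.

On $\T^2$ there are then two active wave vectors that are neither parallel nor of equal length; see \cite[Theorem 1]{Liu}. By \cite[Lemma 3.1]{Liu}, such a pair generates an infinite set under changes of sign and sums of pairs of this kind. Step 2 applies to each sum, with the exponentials of wave vectors $p$, $q$ and $-p-q$.

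On $\Sp^2\subset\R^3$ there are active degrees $2\le\ell<\ell'$. With Cartesian coordinates $(X_1,X_2,X_3)$ and $z=X_1+iX_2$, the functions $z^{\ell-1}X_3$ and $z^{\ell'}$ are spherical harmonics of these degrees, and
\[
\{z^{\ell-1}X_3,z^{\ell'}\}=\pm i\ell'z^{\ell+\ell'-1}.
\]
So Step 2 applies to the degrees $\ell$, $\ell'$ and $\ell+\ell'-1$. It can be iterated with $\ell'$ replaced by $\ell+\ell'-1$.

In both cases we obtain constants $\alpha_0,\alpha_1$ and infinitely many $j$ with $1/v_j=\alpha_0+\alpha_1/\lambda_j$. This is impossible, since $v_j\to0$.
\end{proof}

\end{document}
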